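\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
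\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}
\title[Left and right Jacobson radicals]{Left and right Jacobson radicals in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacobson radical of an ind-algebra in a tensor category may depend on whether it is defined with left or with right modules. This answers a question of Coulembier and Sherman. The two radicals agree for all ind-algebras if and only if every epimorphism of the category splits after tensoring with some nonzero object. In every other category, a universal localisation of the positive part of a Leavitt algebra is a counterexample.

For the representations of a linear algebraic group, the condition means that the group is reductive.
\end{abstract}
\maketitle
\tableofcontents

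\section{Introduction}
Our purpose is to prove:

\begin{Thm}\label{T1}
Let $\sC$ be a tensor category over a field. The left and right Jacobson radicals of every ind-algebra in $\sC$ coincide if and only if $\sC$ is self-splitting.
\end{Thm}

Tensor categories are rigid and abelian, with objects of finite length, and need not be braided (\S\ref{term}). The left radical $J_l(A)$ of an ind-algebra $A$ is the intersection of the annihilators of its simple left modules in $\Ind\sC$. The right radical $J_r(A)$ is defined with right modules. \emph{Self-splitting} means that each epimorphism of $\sC$ acquires a section after tensoring with a suitable nonzero object.

When $\sC$ is the category of vector spaces, the equality $J_l=J_r$ is due to Jacobson \cite{jac}. It holds although, as Bergman showed \cite{berg}, a right primitive ideal need not be left primitive. The same equality is classical for group-graded rings \cite[\S 2.9]{NVO}, and a radical for algebras with a Hopf action was studied by Fisher \cite{fisher}. More recently, a radical for algebras in finite tensor categories was introduced by Coulembier, Stroi\'nski and Zorman in their work on the Etingof--Ostrik conjecture \cite{CSZ}.

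The general definition above is that of Coulembier and Sherman, who ask whether it is left-right symmetric \cite[Def.~3.4 and Question~3.5]{CS}. They observe that it is for algebras of finite length, where duality exchanges simple left and right modules. Their Lemma 3.11 gives the same conclusion under the descending chain condition on ideals. Theorem \ref{T1} determines all the categories in which the answer is positive without any such hypothesis.

\subsection{Quasi-regularity}
The classical proof of symmetry identifies both radicals with the largest ideal $I$ such that $1+I$ consists of units. One half of it survives in any tensor category: a square matrix congruent to $1$ modulo either radical is invertible (Proposition \ref{qr}). For the other half, one has to lift a relation in a module to a square matrix. Self-splitting allows this (Proposition \ref{pos}).

\subsection{The counterexample}
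When symmetry fails, it fails completely:

\begin{Thm}\label{T2}
Suppose that $\sC$ is not self-splitting. Then there is an ind-algebra $R$ in $\sC$, with a faithful simple right module, such that
\[J_r(R)=0,\qquad J_l(R)\neq 0,\qquad R/J_l(R)=\un.\]
\end{Thm}

We start from an epimorphism $\rho:X\to\un$ which no nonzero object splits. The object $X$ has a Leavitt algebra $L$, which is $\Z$-graded, and we consider $A=\un\oplus L_{>0}$. We then adjoin to $A$, by generators and relations, inverses of the square matrices $1-\lambda$, where $\lambda$ has its entries in $X$.

On the left, these matrices detect every failure of Nakayama's lemma for $L_{>0}$ (Proposition \ref{left}). On the right, $\rho$ defines a module in which Nakayama's lemma fails. Since $\rho$ never splits, every $\lambda$ acts locally nilpotently on this module (Proposition \ref{right}), which therefore survives the localisation.

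The ingredients have classical models. Leavitt algebras come from \cite{leavitt}, and Doplicher and Roberts attach a $C^*$-analogue to an object of a tensor $C^*$-category \cite{DR}. Universal inversion of matrices is due to Cohn \cite{cohn}. The two constructions are combined for ordinary rings in \cite{AGP} and \cite{AB}, and the finiteness step in Lemma \ref{key} is close to the description of finitely presented modules in \cite{AB}. Our right module is an analogue of the simple modules of \cite{chen}. Splitting objects were introduced in the theory of abelian envelopes \cite{BEO,Co}, and we take the term ``self-splitting'' from \cite{Co}.

\subsection{Algebraic groups}
An ind-algebra in $\Rep(G)$ is an associative algebra with a rational action of $G$, and its modules are the equivariant modules. In \S\ref{groups} we deduce:

\begin{Cor}\label{C1}
Let $G$ be a smooth affine algebraic group over an algebraically closed field $k$. The equivariant left and right Jacobson radicals of every rational $G$-algebra coincide if and only if $G^0$ is reductive.

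If $G^0$ is not reductive, there is a rational $G$-algebra $B=k\oplus I$, with $I$ a $G$-stable ideal, such that
\begin{align*}
\sum_{g\in G(k)} B\cdot g(1-a)&=B\quad\text{for all } a\in I,\\
\sum_{g\in G(k)} g(1-a)\cdot B&\neq B\quad\text{for some } a\in I.
\end{align*}
\end{Cor}

\subsection{What is left open}
We make no finiteness claim about the algebras constructed here. In particular, we do not know whether $J_l(A)=J_r(A)$ for all two-sided noetherian ind-algebras.

\section{Background on tensor categories}

\subsection{Terminology}\label{term}
Let $k$ be a field. A \emph{tensor category} is an essentially small $k$-linear abelian rigid monoidal category $\sC$, with $k$-bilinear tensor product, such that $\End(\un)=k$ and all objects have finite length. These are the artinian tensor categories of \cite{CS}. We write $\sC^\rev$ for $\sC$ with the reversed tensor product. Passing to $\sC^\rev$ exchanges left and right.

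We use the following standard facts, see \cite[\S\S 2.10, 4.2, 4.3]{EGNO}. The object $\un$ is simple. The tensor product of $\Ind\sC$ is exact and commutes with colimits, and a tensor product of nonzero objects is nonzero. The dual $U^*$ of $U\in\sC$ comes with $\ev:U^*\otimes U\to\un$ and $\coev:\un\to U\otimes U^*$, whence adjunctions
\begin{equation}\label{adj}
\begin{aligned}
\Hom(M\otimes U,N)&\simeq\Hom(M,N\otimes U^*),\\
\Hom(U^*\otimes M,N)&\simeq\Hom(M,U\otimes N).
\end{aligned}
\end{equation}
Duality is an anti-equivalence of $\sC$ which reverses tensor products. In particular, every object of $\sC$ is isomorphic to some $U^*$.

An object of $\Ind\sC$ is called \emph{finite} if it belongs to $\sC$. Subquotients of finite objects are finite, and every ind-object is the directed union of its finite subobjects. A finite subobject of a directed union is contained in one of its terms.

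\subsection{Algebras and modules}
From now on, \emph{algebra} means associative unital algebra in $\Ind\sC$. Modules are taken in $\Ind\sC$, and ideals are two-sided. We write $m$ and $\eta$ for the multiplication and the unit.

If $M$ is a left $A$-module and $Z\subseteq A$, $W\subseteq M$ are subobjects, $ZW$ denotes the image of $Z\otimes W\to M$. This product is associative and distributes over sums of subobjects. The \emph{annihilator} of $M$ is the largest $Z$ such that $ZM=0$; it is an ideal. We say that $M$ is \emph{finitely generated} if $M=AW$ for some finite $W$. The same conventions apply on the right.

Algebras can be defined by generators and relations, as quotients of tensor algebras $T(V)=\bigoplus_{n\ge0}V^{\otimes n}$. A left (resp.\ right) module over such a quotient is an object $M$ with a morphism $V\otimes M\to M$ (resp.\ $M\otimes V\to M$) which satisfies the relations.

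\subsection{Three tools}
The first one is Nakayama's lemma.

\begin{lemma}\label{nak}
For an ideal $I$ of an algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $I\subseteq J_l(A)$;
\item[(ii)] any finitely generated left module $M$ such that $IM=M$ is zero;
\item[(iii)] any finite subobject $W$ of a left module such that $W\subseteq IW$ is zero.
\end{itemize}
The same holds on the right.
\end{lemma}

\begin{proof}
By Zorn's lemma, a nonzero finitely generated module has a simple quotient. This gives (i) $\Rightarrow$ (ii). For (ii) $\Rightarrow$ (iii), apply (ii) to $AW$. Finally, let $M$ be simple with $IM\ne0$, and let $W\subseteq M$ be finite and nonzero. Then $IW=IAW=IM=M$ contains $W$, so (iii) fails.
\end{proof}

\begin{lemma}\label{lift}
Let $\pi:Y\to Z$ be an epimorphism in $\Ind\sC$, with $Z$ finite.\\
a) There are an epimorphism $\rho:X\to\un$ in $\sC$ and $h:X\otimes Z\to Y$ such that $\pi h=\rho\otimes Z$.\\
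b) There are an epimorphism $\rho:X\to\un$ in $\sC$ and $h:Z\otimes X\to Y$ such that $\pi h=Z\otimes\rho$.
\end{lemma}

\begin{proof}
Some finite subobject of $Y$ maps onto $Z$, so we may assume $Y$ finite. For a), let $\rho$ be the pull-back of $\pi\otimes Z^*$ along $\coev:\un\to Z\otimes Z^*$, and let $h$ be adjoint to the projection $X\to Y\otimes Z^*$. Statement b) is a) for $\sC^\rev$.
\end{proof}

\begin{lemma}\label{ss}
The following are equivalent:
\begin{itemize}
\item[(i)] for any epimorphism $\rho:X\to\un$ of $\sC$, there is a nonzero $V\in\sC$ such that $\rho\otimes V$ has a section;
\item[(ii)] the same, with $V\otimes\rho$ in place of $\rho\otimes V$;
\item[(iii)] for any $\pi$ as in Lemma \ref{lift}, there are nonzero $V,V'\in\sC$ such that $V\otimes\pi$ and $\pi\otimes V'$ have sections.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\rho=\iota^*$, where $\iota:\un\to E$. The bijections
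\[\Hom(E\otimes V,V)\simeq\Hom(E,V\otimes V^*)\simeq\Hom(V^*\otimes E,V^*)\]
are natural in $E$, and match $1_V$ with $1_{V^*}$ when $E=\un$. Thus $\iota\otimes V$ has a retraction if and only if $V^*\otimes\iota$ has one. Dually, $V^*\otimes\rho$ has a section if and only if $\rho\otimes V^{**}$ has one. Hence (i) $\iff$ (ii). Together they imply (iii) by Lemma \ref{lift}, and (iii) contains them as special cases.
\end{proof}

\begin{defn}
We call $\sC$ \emph{self-splitting} if it satisfies the conditions of Lemma \ref{ss}. In this case $\sC^\rev$ is self-splitting too.
\end{defn}

\section{Matrices}

\subsection{Square matrices and their actions}
For $U\in\sC$, the object $C_U=U^*\otimes U$ is a coalgebra, with comultiplication $\Delta=U^*\otimes\coev\otimes U$ and counit $\ev$.

\begin{defn}
A \emph{matrix of size $U$} over an algebra $A$ is an element of $\Mat_U(A)=\Hom(C_U,A)$. This is a ring for the product
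\[\phi_1\phi_2=m\circ(\phi_1\otimes\phi_2)\circ\Delta,\]
with unit $1=\eta\circ\ev$. For an ideal $I$, we put $\Mat_U(I)=\Hom(C_U,I)$.
\end{defn}

By \eqref{adj}, a matrix $\phi$ is equivalent to either of the morphisms
\[\phi^\flat:U\to U\otimes A,\qquad \phi^\sharp:U^*\to A\otimes U^*.\]
If $M$ is a left module with action $a$, and $N$ is a right module with action $b$, we set
\begin{align*}
\phi_M&=(U\otimes a)\circ(\phi^\flat\otimes M)\in\End(U\otimes M),\\
\phi^N&=(b\otimes U^*)\circ(N\otimes\phi^\sharp)\in\End(N\otimes U^*).
\end{align*}
These endomorphisms are natural in $M$ and $N$. For $\phi\in\Mat_U(I)$ and $W\subseteq M$, we have
\begin{equation}\label{supp}
\phi_M(U\otimes W)\subseteq U\otimes IW.
\end{equation}

\begin{lemma}\label{mat}
a) For any objects $M,N$, the adjunction bijections
\[\Hom(C_U\otimes M,M)\simeq\End(U\otimes M),\quad \Hom(N\otimes C_U,N)\simeq\End(N\otimes U^*)\]
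carry the convolution products
\[f\circ(C_U\otimes g)\circ(\Delta\otimes M),\qquad f\circ(g\otimes C_U)\circ(N\otimes\Delta)\]
to composition. For modules, $\phi\mapsto\phi_M$ is therefore a ring homomorphism and $\phi\mapsto\phi^N$ is an anti-homomorphism.\\
b) The map $\phi\mapsto\phi^A$ is an anti-isomorphism from $\Mat_U(A)$ onto the ring of endomorphisms of the left module $A\otimes U^*$.\\
c) Let $M$ be a left module and let $w:U^*\to M$ satisfy
\[a\circ(A\otimes w)\circ\phi^\sharp=w.\]
If $(1-\phi)_M$ is a monomorphism, then $w=0$.
\end{lemma}

\begin{proof}
a) On the left, $g$ corresponds to $\hat g=(U\otimes g)\circ(\coev\otimes U\otimes M)$. By naturality of the adjunction, $\hat f\circ\hat g$ corresponds to $f\circ(U^*\otimes\hat g)$, which is the stated product. Moreover, $\phi_M$ corresponds to $a\circ(\phi\otimes M)$. The right hand case is similar.

b) Both rings are identified with $\Hom(U^*,A\otimes U^*)$.

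c) The morphisms $(\phi^\flat\otimes U^*)\circ\coev$ and $(U\otimes\phi^\sharp)\circ\coev$ are both equal to $(U\otimes\phi\otimes U^*)\circ(\coev\otimes\coev)$. The hypothesis on $w$ therefore says that $\phi_M$ fixes its adjoint $(U\otimes w)\circ\coev:\un\to U\otimes M$.
\end{proof}

\subsection{Quasi-regular ideals}

\begin{defn}
An ideal $I$ of $A$ is \emph{quasi-regular} if $1-\phi$ is invertible in $\Mat_U(A)$ for all $U\in\sC$ and all $\phi\in\Mat_U(I)$.
\end{defn}

The free modules $A\otimes V$ need not be projective. For this reason the next proposition requires more than the usual argument.

\begin{prop}\label{qr}
In any tensor category, $J_l(A)$ is quasi-regular.
\end{prop}

\begin{proof}
Let $J=J_l(A)$ and $\phi\in\Mat_U(J)$. Put $F=A\otimes U^*$ and $s=1-\phi^A$. By Lemma \ref{mat} b), we must show that $s$ is an automorphism of $F$. By Lemma \ref{nak}, a morphism to a finitely generated left module is an epimorphism as soon as it is one modulo $J$. So $s$ is an epimorphism.

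Apply Lemma \ref{lift} b) to the pull-back of $s$ along $\eta\otimes U^*:U^*\to F$, and extend by $A$-linearity. We obtain an epimorphism $\rho:X\to\un$ and a morphism of left modules $g:F\otimes X\to F$ such that
\[s\circ g=F\otimes\rho.\]
In particular, $g\equiv F\otimes\rho$ modulo $J$.

Let $K=\Ker\rho$. The morphism
\[(\rho\otimes X,X\otimes\rho):X\otimes X\to X\times_{\un}X\]
is an epimorphism. Indeed, its image maps onto $\un$ and contains $K\oplus0$ and $0\oplus K$, the images of $X\otimes K$ and $K\otimes X$. Let $X'\subseteq X\otimes X$ be the inverse image of the diagonal. Then $\rho\otimes X$ and $X\otimes\rho$ have the same restriction $\rho':X'\to X$, which is an epimorphism.

Let $g':F\otimes X'\to F\otimes X$ be the restriction of $g\otimes X$. It is congruent to $F\otimes\rho'$ modulo $J$, hence is an epimorphism. The two descriptions of $\rho'$ give
\[g\circ(s\otimes X)\circ g'=g\circ(F\otimes\rho')=(F\otimes\rho)\circ g'.\]
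Therefore $g\circ(s\otimes X)=F\otimes\rho$. Restricting to $(\Ker s)\otimes X$, we find that the epimorphism $(\Ker s)\otimes\rho$ is zero. So $\Ker s=0$.
\end{proof}

\begin{prop}\label{pos}
If $\sC$ is self-splitting, any quasi-regular ideal $I$ of an algebra $A$ is contained in $J_r(A)$.
\end{prop}

\begin{proof}
Let $W$ be a finite subobject of a right module $N$, with $W\subseteq WI$. By Lemma \ref{nak}, it suffices to show that $W=0$.

Let $Y\subseteq W\otimes I$ be the inverse image of $W$ under the action, and $\pi:Y\to W$ the resulting epimorphism. Choose $V\ne0$ such that $V\otimes\pi$ has a section, and put $U=V\otimes W$. The section defines a morphism $U\to U\otimes I$, which is $\phi^\flat$ for some $\phi\in\Mat_U(I)$.

Let $u:U\otimes A\to V\otimes N$ be the morphism of right modules which extends the inclusion of $U$. By construction $u\circ\phi_A=u$, since both sides are right $A$-linear and agree on $U$. As $1-\phi$ is invertible, $u=0$. Thus $V\otimes W=0$, and $W=0$.
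\end{proof}

\subsection{Inverting matrices}
Let $\Sigma$ be a set of matrices over $A$, of various sizes. A left module $M$ (resp.\ a right module $N$) is \emph{$\Sigma$-local} if $s_M$ (resp.\ $s^N$) is invertible for all $s\in\Sigma$.

Let $A_\Sigma$ be the algebra obtained from $A$ by adjoining, for each $s\in\Sigma$ of size $U$, a generator $t_s:C_U\to A_\Sigma$ subject to the relations $st_s=t_ss=1$ in $\Mat_U(A_\Sigma)$.

\begin{lemma}\label{loc}
Restriction identifies the left (resp.\ right) $A_\Sigma$-modules with the full subcategory of $\Sigma$-local left (resp.\ right) $A$-modules. In particular, a $\Sigma$-local $A$-submodule of an $A_\Sigma$-module is an $A_\Sigma$-submodule.
\end{lemma}

\begin{proof}
By Lemma \ref{mat} a), an action of the generator $t_s$ on a left $A$-module $M$ is an endomorphism of $U\otimes M$, and the relations say that it is inverse to $s_M$. Such an inverse is unique if it exists, and is natural for $A$-linear morphisms. The argument for right modules is the same.
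\end{proof}

\subsection{The augmented case}
Suppose now that $A=\un\oplus I$, where $I$ is an ideal, and that each $s\in\Sigma$ has the form $1-\phi$ with $\phi\in\Mat_U(I)$. The augmentation $A\to\un$ extends to $A_\Sigma$ by $t_s\mapsto1$. Let $I_\Sigma$ be the kernel of this extension; it contains the image of $I$.

\begin{prop}\label{aug}
Assume that in every $\Sigma$-local left $A$-module, the only finite subobject $W$ such that $W\subseteq IW$ is $0$. Then $I_\Sigma\subseteq J_l(A_\Sigma)$.
\end{prop}

\begin{proof}
Let $M$ be a left $A_\Sigma$-module generated by a finite subobject $W_0$, with $I_\Sigma M=M$. By Lemma \ref{nak}, it suffices to show that $W_0=0$.

Call a finite subobject $W$ of $M$ \emph{admissible} if
\[W\subseteq IW_0+IW.\]
Finite subobjects of $IW_0$ are admissible, and so is the sum of two admissible subobjects. If $W$ is admissible and $Z\subseteq I$ is finite, then $W+ZW$ is admissible. The directed union $M'$ of the admissible subobjects is therefore an $A$-submodule containing $IW_0$.

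We claim that $M'$ is $\Sigma$-local. Let $s=1-\phi\in\Sigma$ be of size $U$. As $s_M$ is invertible, we only need to see that, for $W$ admissible, the finite object $Y=s_M^{-1}(U\otimes W)$ lies in $U\otimes M'$. Let $W'$ be the image of the morphism $U^*\otimes Y\to M$ adjoint to the inclusion of $Y$. It is finite, and it is the smallest subobject of $M$ such that $Y\subseteq U\otimes W'$. By \eqref{supp},
\[Y\subseteq s_M(Y)+\phi_M(Y)\subseteq U\otimes(W+IW').\]
Hence $W'\subseteq W+IW'$. It follows that $W+W'$ is admissible, which proves the claim.

By Lemma \ref{loc}, $M'$ is an $A_\Sigma$-submodule. The image of $W_0$ in $M/M'$ is killed by $I$. By Lemma \ref{loc} again, it is an $A_\Sigma$-submodule on which $A_\Sigma$ acts through the augmentation. Since it generates $M/M'$, we get $M/M'=I_\Sigma(M/M')=0$.

Thus $W_0$ is contained in an admissible $W$. But then $W\subseteq IW$, so $W=0$ by hypothesis.
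\end{proof}

\section{Leavitt algebras}\label{sleav}

In this section we fix an epimorphism $\rho:X\to\un$ in $\sC$.

\subsection{The set-up}

\begin{defn}
The \emph{Leavitt algebra} $L$ of $X$ is the algebra generated by morphisms $x:X\to L$ and $\xi:X^*\to L$, subject to the relations
\begin{align}
m\circ(\xi\otimes x)&=\eta\circ\ev,\label{L1}\\
m\circ(x\otimes\xi)\circ\coev&=\eta.\label{L2}
\end{align}
\end{defn}

Give $x$ degree $1$ and $\xi$ degree $-1$. The relations are homogeneous, so $L=\bigoplus_{j\in\Z}L_j$. Let $P$ and $Q$ be the images of $x$ and $\xi$, and let $P^0=Q^0$ be the image of $\eta$. By \eqref{L1} we have $QP\subseteq P^0$. Hence
\begin{equation}\label{normal}
L_j=\sum_{p-q=j}P^pQ^q,\qquad Q^dP^p\subseteq Q^{d-p}\quad\text{for } p\le d.
\end{equation}

\subsection{A right module}
Let $\iota:\un\to X^*$ be the dual of $\rho$. It is a monomorphism, and $\ev\circ(\iota\otimes X)=\rho$. Put
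\[N_r=(X^*)^{\otimes r},\qquad N=\varinjlim_r N_r,\]
where the transition morphisms are the monomorphisms $\iota\otimes N_r$. Since they add a factor on the left, the identities $N_r\otimes X^*=N_{r+1}$ are compatible with them and define an isomorphism $\beta:N\otimes X^*\to N$. Let
\[\gamma=(N\otimes\ev)\circ(\beta^{-1}\otimes X):N\otimes X\to N.\]

\begin{lemma}\label{N}
a) There is a right $L$-module structure on $N$ for which $x$ acts by $\gamma$ and $\xi$ by $\beta$.\\
b) For $r\geq1$, $\gamma$ maps $N_r\otimes X$ into $N_{r-1}$. Its restriction to $N_0\otimes X=X$ is $\rho:X\to N_0$.
\end{lemma}

\begin{proof}
Relation \eqref{L1} reads $\gamma\circ(\beta\otimes X)=N\otimes\ev$, which is clear. The triangle identity gives $(\gamma\otimes X^*)\circ(N\otimes\coev)=\beta^{-1}$, which is \eqref{L2}. In b), $\gamma$ is given on $N_r\otimes X$ by $N_{r-1}\otimes\ev$, and $N_0$ sits in $N_1$ via $\iota$.
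\end{proof}

In particular $L\ne0$, so $\eta:\un\to L$ is a monomorphism. We define
\[I=\bigoplus_{j>0}L_j,\qquad A=\un\oplus I\subseteq L.\]

\begin{defn}
A matrix $\lambda\in\Mat_U(A)$ is \emph{linear} if it factors through $x:X\to A$. Equivalently, $\lambda^\sharp=(x\otimes U^*)\circ\psi$ for some $\psi:U^*\to X\otimes U^*$. We write $\Sigma$ for the set of matrices $1-\lambda$, where $\lambda$ is linear and $U$ runs through a skeleton of $\sC$.
\end{defn}

\begin{prop}\label{right}
Suppose that there is no nonzero $V\in\sC$ for which $\rho\otimes V$ has a section. Then the right $A$-module $N$ is $\Sigma$-local.
\end{prop}

\begin{proof}
Let $\lambda$ be linear, given by $\psi:V\to X\otimes V$ with $V=U^*$. Then $\lambda^N=(\gamma\otimes V)\circ(N\otimes\psi)$. By Lemma \ref{N} b), $\lambda^N$ maps $N_r\otimes V$ into $N_{r-1}\otimes V$ for $r\ge1$, and it acts on $N_0\otimes V=V$ by
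\[e=(\rho\otimes V)\circ\psi.\]

By Fitting's lemma, $V=V_0\oplus V_1$, where $e$ is nilpotent on $V_0$ and invertible on $V_1$. Let $i:V_1\to V$ and $\pi:V\to V_1$ be the inclusion and the projection. The automorphism
\[\pi\circ e\circ i=(\rho\otimes V_1)\circ(X\otimes\pi)\circ\psi\circ i\]
of $V_1$ shows that $\rho\otimes V_1$ has a section. So $V_1=0$, and $e$ is nilpotent.

Therefore $\lambda^N$ is nilpotent on each $N_r\otimes V$, and $1-\lambda^N$ is invertible.
\end{proof}

\subsection{Left modules}
We first treat modules over the whole of $L$.

\begin{lemma}\label{key}
Let $M$ be a left $L$-module which is $\Sigma$-local over $A$. Any finite subobject $W$ of $M$ such that $W\subseteq IW$ is zero.
\end{lemma}

\begin{proof}
Since $W$ is finite, \eqref{normal} provides $d\ge1$ such that
\[W\subseteq\sum_{0\le q<p\le d}P^pQ^qW.\]
Put $W'=\sum_{0\le r<d}Q^rW$. Multiplying by $Q^d$ and using \eqref{normal}, we get
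\[Q^dW\subseteq\sum_{0\le q<p\le d}Q^{d-p+q}W\subseteq W'.\]
So $W'$ is finite, contains $W$, and satisfies $QW'\subseteq W'$.

The action of $\xi$ is now a morphism $X^*\otimes W'\to W'$. Let $\psi:W'\to X\otimes W'$ be its adjoint, and $w:W'\to M$ the inclusion. If $a$ is the action on $M$, relation \eqref{L2} gives
\[a\circ(x\otimes w)\circ\psi=w.\]
Write $W'\simeq U^*$, and let $\lambda$ be the linear matrix defined by $\psi$. As $(1-\lambda)_M$ is invertible, Lemma \ref{mat} c) shows that $w=0$.
\end{proof}

To pass from $L$ to $A$, call a left $A$-module \emph{torsion} if each of its finite subobjects is killed by a power of $I$. Subquotients of torsion modules are torsion.

\begin{lemma}\label{tors}
a) Torsion modules are $\Sigma$-local.\\
b) For any left $A$-module $M$, there are a left $L$-module $\tilde M$ and an $A$-linear morphism $M\to\tilde M$ whose kernel and cokernel are torsion.
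\end{lemma}

\begin{proof}
a) If $M$ is torsion and $\lambda\in\Mat_U(I)$, then $\lambda_M$ is locally nilpotent by \eqref{supp}.

b) Write $M=F/K$ with $F=A\otimes M$. View $F$ as an $A$-submodule of the $L$-module $\tilde F=L\otimes M$, and put $\tilde M=\tilde F/LK$. The cokernel of $M\to\tilde M$ is a quotient of $\tilde F/F$, and its kernel is a submodule of $LK/K$. Now $L$ is the directed union of the $L_{\geq-n}=\bigoplus_{j\ge -n}L_j$, and
\[I^{n+1}L_{\ge-n}\subseteq A\]
for reasons of degree. Hence $\tilde F/F$ and $LK/K$ are torsion.
\end{proof}

\begin{prop}\label{left}
Let $M$ be a $\Sigma$-local left $A$-module. Any finite subobject $W$ of $M$ such that $W\subseteq IW$ is zero.
\end{prop}

\begin{proof}
The functors $U\otimes-$ are exact. So if two terms of a short exact sequence of left modules are $\Sigma$-local, so is the third. It follows that the module $\tilde M$ of Lemma \ref{tors} is $\Sigma$-local. By Lemma \ref{key}, $W$ maps to $0$ in $\tilde M$, hence $I^nW=0$ for some $n$. But $W\subseteq IW$ implies $W\subseteq I^nW$.
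\end{proof}

\section{The main theorem}

\subsection{The criterion}
The following statement contains Theorem \ref{T1}.

\begin{thm}\label{main}
For a tensor category $\sC$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sC$ is self-splitting;
\item[(ii)] every quasi-regular ideal of every algebra $B$ is contained in $J_r(B)$;
\item[(iii)] $J_l(B)\subseteq J_r(B)$ for every algebra $B$;
\item[(iv)] $J_l(B)=J_r(B)$ for every algebra $B$.
\end{itemize}
If they hold, the radical of any algebra is its largest quasi-regular ideal.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition \ref{pos}, and (ii) $\Rightarrow$ (iii) follows from Proposition \ref{qr}. Applying (i) $\Rightarrow$ (iii) to both $\sC$ and $\sC^\rev$ gives (i) $\Rightarrow$ (iv). Clearly (iv) $\Rightarrow$ (iii).

Suppose that (i) fails. Choose an epimorphism $\rho:X\to\un$ which violates condition (i) of Lemma \ref{ss}. Let $A$, $I$, $\Sigma$ and $N$ be as in Section \ref{sleav}, and put $B=A_\Sigma$. Propositions \ref{left} and \ref{aug} give
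\[I_\Sigma\subseteq J_l(B).\]
By Proposition \ref{right} and Lemma \ref{loc}, $N$ is a right $B$-module. Since $\rho$ is an epimorphism, Lemma \ref{N} b) shows that $N_0=N_0P\subseteq N_0I_\Sigma$. As $N_0=\un\ne0$, the right hand version of Lemma \ref{nak} gives
\[I_\Sigma\not\subseteq J_r(B).\]
So (iii) fails. The last assertion follows from (ii), (iv) and Proposition \ref{qr}.
\end{proof}

\subsection{A primitive counterexample}

\begin{proof}[Proof of Theorem \ref{T2}]
Keep $B$ as above, and choose a simple right $B$-module $S$ which is not killed by $I_\Sigma$. Let $R$ be the quotient of $B$ by the annihilator of $S$, and $\bar I$ the image of $I_\Sigma$ in $R$. Then $S$ is faithful over $R$, so $J_r(R)=0$. Moreover $\bar I\neq0$.

Simple left $R$-modules are simple over $B$, hence $\bar I\subseteq J_l(R)$. Since $R\ne0$, it has a simple left module, so $J_l(R)\neq R$. Finally, $R/\bar I$ is a quotient of the simple object $\un$. Therefore $J_l(R)=\bar I$ and $R/J_l(R)=\un$.
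\end{proof}

\begin{rk}
Theorem \ref{T2} for $\sC^\rev$ gives an algebra $R'$ in $\sC$ with $J_l(R')=0$ and $J_r(R')\ne0$. Neither radical of $R\times R'$ contains the other.
\end{rk}

\section{Examples and consequences}

\subsection{Self-splitting categories}

\begin{exs}
a) If $\sC$ has a nonzero projective object $V$, then $\rho\otimes V$ has a section for every $\rho$. So the radical is symmetric in all finite and all semisimple tensor categories.\\
b) Each instance of Lemma \ref{ss} (i) involves a single morphism. A directed union of self-splitting tensor subcategories is therefore self-splitting. This covers the smooth representations of a profinite group over any field, and the category $\operatorname{Ver}_{p^\infty}$ of \cite{BEO}.
\end{exs}

\subsection{Algebraic groups}\label{groups}
Let $k$ be algebraically closed and $G$ a smooth affine algebraic group over $k$. The next proposition is not new: it is essentially Haboush's proof of the Mumford conjecture \cite{hab}, see also \cite{Co}. We include the argument for completeness.

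\begin{prop}\label{red}
$\Rep(G)$ is self-splitting if and only if $G^0$ is reductive.
\end{prop}

\begin{proof}
An epimorphism $\rho:X\to k$ is a nonzero fixed vector of $X^*$. A section of $\rho\otimes V$ is an equivariant linear map $f:X^*\to\End_k(V)$ with $f(\rho)=1$. If $V\ne0$, then $\det\circ f$ is an invariant homogeneous polynomial of positive degree which does not vanish at $\rho$. So if $\Rep(G)$ is self-splitting, $G$ is geometrically reductive. This implies that $G^0$ is reductive, by a theorem of Nagata and Miyata \cite{NM}.

Conversely, let $G^0$ be reductive. In characteristic $0$, $\Rep(G)$ is semisimple. In characteristic $p$, suppose first that $G$ is connected. Choose a central isogeny $\tilde G\to G$, where $\tilde G$ is the product of a torus and a simply connected semisimple group. The Steinberg module $\St_r$ of $\tilde G$ is both the Weyl module and the induced module of highest weight $\nu=(p^r-1)\delta$, where $\delta$ is the half sum of the positive roots \cite[II.3.18]{jan}.

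Let $K=\Ker\rho$. For $r$ large, $\nu+\mu$ is dominant for every weight $\mu$ of $K$. By the tensor identity and Kempf's vanishing theorem \cite[I.3.6, II.4.5]{jan}, $K\otimes\St_r$ then has a filtration by induced modules. Since $\Ext^1$ from a Weyl module to an induced module vanishes \cite[II.4.13]{jan}, we get $\Ext^1_{\tilde G}(\St_r,K\otimes\St_r)=0$. So $\rho\otimes\St_r$ has a section. The same is then true of $\rho\otimes V$ for $V=\St_r\otimes\St_r^*$, which is a representation of $G$.

In general, if $\rho\otimes V$ has a section over $G^0$, then $\rho\otimes\operatorname{ind}_{G^0}^GV\simeq\operatorname{ind}_{G^0}^G(\rho\otimes V)$ has one over $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The first assertion follows from Theorem \ref{T1} and Proposition \ref{red}. For the second one, take $B=A_\Sigma=k\oplus I_\Sigma$ as in the proof of Theorem \ref{main}.

For $a\in I_\Sigma$, the quotient $M=B/\sum_gB\cdot g(1-a)$ is an equivariant left module. It is generated by the fixed vector $\bar1$, and $\bar 1=a\bar1$. Hence $M=0$ by Lemma \ref{nak}.

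Now let $a\in I_\Sigma$ be the image of a vector $v\in X$ such that $\rho(v)=1$, and let $n$ be a basis vector of $N_0$. By Lemma \ref{N} b), $n\cdot g(a)=\rho(gv)\,n=n$ for all $g$. So $n$ is killed by the right ideal $\sum_gg(1-a)\cdot B$, which is therefore proper.
\end{proof}

\begin{ex}
Let $G=\G_a$ act on $X=ku\oplus kv$ by $t\cdot u=u+tv$ and $t\cdot v=v$. Define $\rho$ by $\rho(u)=1$ and $\rho(v)=0$. The invariant polynomials on $X^*$ are the polynomials in $v$, so the determinant argument above shows that no nonzero object splits $\rho$.

Here $L$ is the classical Leavitt algebra, with generators $u,v,u^*,v^*$ and relations
\[u^*u=v^*v=1,\qquad u^*v=v^*u=0,\qquad uu^*+vv^*=1.\]
The translates of $1-u$ span $k(1-u)\oplus kv$. They generate the unit left ideal already in $A$, since
\[(1+u)(1-u)+(u^2v^*)v=1.\]
On the right they all kill $N_0$, so they generate a proper right ideal even in $A_\Sigma$.
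\end{ex}

\end{document}
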